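# A short proof of the Ohno–Nakagawa reflection theorem over number fields

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, earlier work, and what is new

Write $(a,b,c,d)$ for the form $ax^3+bx^2y+cxy^2+dy^3$. Let $K$ be a number field, $\mathfrak a$ a fractional ideal, and $\mathfrak t$ an ideal dividing $3$. The group $\mathrm{SL}(\mathcal O_K\oplus\mathfrak a)$ acts on

$$\mathcal V_{\mathfrak a,\mathfrak t}=\{(a,b,c,d): a\in\mathfrak a,\ b\in\mathfrak t,\ c\in\mathfrak t\mathfrak a^{-1},\ d\in\mathfrak a^{-2}\}.$$

Let $h_{\mathfrak a,\mathfrak t}(D)$ count the orbits of discriminant $D$, each with weight $1/|\mathrm{Stab}|$. We prove the main theorem of O'Dorney's paper [O, Theorem 1.3] in full.

**Theorem 1.** *For every $D\in K^\times$,*

$$h_{\mathfrak a\mathfrak t^{-3},\,3\mathfrak t^{-1}}(-27D)=\frac{3^{\#\{v\mid\infty\,:\,D\in K_v^{\times2}\}}}{N_{K/\mathbb Q}(\mathfrak t)}\;h_{\mathfrak a,\mathfrak t}(D).$$

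**Earlier work.** For $K=\mathbb Q$, this was conjectured by Ohno [Oh] and proved by Nakagawa [N]. Marinescu, O'Dorney and Gao gave further proofs, and Dioses conjectured an extension to number fields (see [O, §1] for references). The only proof of the full theorem that I know is in [O]. I have not been able to search the recent literature.

That proof reduces the theorem, by Poisson summation, to a local identity. Away from $3$, it proves this identity using self-balanced ideals. Above $3$, it constructs "level spaces" from the Galois structure of the unit filtration and determines their orthogonal complements. It then enumerates the orders in every cubic algebra, sorts them into families in three zones, and matches the families by an involution.

**What is new.** We prove the local identity by one argument for all primes, based on three observations.

1. For an irreducible form, the lattices to be counted are *all* the sublattices of a fixed index in a single lattice. Their number is a geometric sum.
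2. The Fourier transform of the dual count is an elementary integral over a quadratic algebra. It gives the same geometric sum.
3. Fourier inversion then supplies the identity for reducible forms, so their lattices need not be enumerated.

Level spaces, their orthogonality, the families and their involution, and the parametrizations of rings and ideals are no longer needed. No result of [O] is assumed. An appendix, not needed for Theorem 1, proves the quadratic theorem [O, Theorem 1.2] by the same method.

**Borrowed ideas.** The reduction to a local Fourier identity is O'Dorney's. Describing cubic forms through quadratic algebras goes back to Eisenstein (see also [N, B]), and comparing character sums with counts of cubic orders is Nakagawa's strategy over $\mathbb Q$. The formula in Proposition 5 appears with a different proof in [O], and for $t=0$ in [DW]. Lemma 7 is a local form of Hasse's classical conductor formula for cubic fields.

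## 2. Standard inputs

For a finite Galois module $M$ over a field $k$, put $M(k)=H^0(k,M)$ and $M'=\mathrm{Hom}(M,\bar k^\times)$. Throughout, $F$ is a finite extension of $\mathbb Q_p$, with integers $O$, uniformizer $\pi$, normalized valuation $v$, and residue field of size $q$. We use the following general facts from class field theory.

**(A) Local duality** [NSW, §§7.2–7.3]. Over a local field $k$ of characteristic $0$, cup product gives a perfect pairing $\langle\ ,\ \rangle:H^1(k,M)\times H^1(k,M')\to\mathbb C^\times$ of finite groups. For $k=F$,

$$|H^1(F,M)|=|M(F)|\,|M'(F)|\,q^{v(|M|)}.$$

**(B) The Greenberg–Wiles formula** [NSW, 8.7.9]. For each place $v$ of $K$, let $U_v\subset H^1(K_v,M)$ be a subgroup, equal to the unramified subgroup for almost all $v$. Then the two sets below are finite, and

$$\frac{\#\{\alpha\in H^1(K,M):\alpha_v\in U_v\ \forall v\}}{|M(K)|}
=\frac{\#\{\beta\in H^1(K,M'):\beta_v\in U_v^\perp\ \forall v\}}{|M'(K)|}\prod_v\frac{|U_v|}{|M(K_v)|}.$$

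**(C) Reciprocity and conductors** [S1, Chapters VI and XIII–XV]. Let $E/F$ be finite. Restriction to $E$ raises the pairing to the power $[E:F]$. Pairing $\psi\in H^1(E,\mathbb Z/3)$ with Kummer classes gives, up to inversion, the character of $E^\times$ attached to $\psi$ by local reciprocity. Reciprocity preserves conductors, and Artin conductors satisfy

$$\mathfrak f(\mathrm{Ind}_E^F\psi)=\mathrm{disc}(E/F)\,N_{E/F}\mathfrak f(\psi).$$

For a function $\varphi$ on a local group $H^1(k,M)$, define

$$\widehat\varphi(\beta)=\frac1{|M(k)|}\sum_\alpha\varphi(\alpha)\langle\alpha,\beta\rangle,$$

and likewise with $M$ and $M'$ exchanged. We transform only even functions, so sign conventions in the pairing do not matter. For even $\varphi$ and $k=F$, (A) gives

$$\widehat{\widehat\varphi}=q^{v(|M|)}\varphi.\tag{1}$$

**Lemma 2.** *Let $|M|$ be $2$ or $3$. For each place $v$ of $K$, let $\varphi_v$ be an even function on $H^1(K_v,M)$, equal for almost all $v$ to the indicator of the unramified subgroup. Then*

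$$\frac1{|M(K)|}\sum_{\alpha\in H^1(K,M)}\prod_v\varphi_v(\alpha_v)=\frac1{|M'(K)|}\sum_{\beta\in H^1(K,M')}\prod_v\widehat\varphi_v(\beta_v).$$

*Proof.* For indicators of subgroups, this is (B). Every even function on a finite vector space over $\mathbb F_2$ or $\mathbb F_3$ is a linear combination of the indicators of the lines and of $\{0\}$. Expand the finitely many exceptional $\varphi_v$ in this way. ∎

## 3. Cubic forms and the local identity

Let $k$ have characteristic $0$. All forms have nonzero discriminant. Let $\mathrm{GL}_2$ act by $f^\gamma(\xi)=f(\gamma\xi)/\det\gamma$, so that $\operatorname{disc}f^\gamma=(\det\gamma)^2\operatorname{disc}f$.

A scalar matrix multiplies $f$ by that scalar, and $\mathrm{PGL}_2$ is sharply triply transitive on $\mathbb P^1$. Hence:

> $(*)$ Each bijection from the roots of $g$ to the roots of $f$ is induced by a unique $\gamma\in\mathrm{GL}_2(\bar k)$ with $f^\gamma=g$. If the bijection is Galois-equivariant, then $\gamma\in\mathrm{GL}_2(k)$, by uniqueness.

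Let $M_D$ be $\mathbb Z/3$ with Galois acting through the quadratic character of $k(\sqrt D)$. Then $M_D'\cong M_{-27D}$.

For $\alpha\in H^1(k,M_D)$, let $X_\alpha$ be the set $M_D$ with the twisted Galois action $m\mapsto\sigma m+\alpha(\sigma)$. Say that a form has *type $\alpha$* if its Galois set of roots is isomorphic to $X_\alpha$. We have $X_\alpha\cong X_{-\alpha}$, and $X_\alpha$ has a fixed point exactly when $\alpha=0$. So each $\alpha\ne0$ determines a cubic field, with discriminant in $Dk^{\times2}$.

**Lemma 3.** *The $\mathrm{SL}_2(k)$-orbits of forms of discriminant $D$ correspond bijectively to $H^1(k,M_D)$. A form in the orbit corresponding to $\alpha$ has type $\alpha$ and stabilizer $M_D(k)$.*

*Proof.* By $(*)$, $\mathrm{GL}_2(\bar k)$ is transitive on forms, with stabilizer $S_3$. The determinant on this stabilizer is the sign character, because $\mathrm{diag}(1,-1)$ fixes $f_0=x^2y-Dy^3/4$. Thus $\mathrm{SL}_2(\bar k)$ is transitive on forms of discriminant $D$. For each such form over $k$, the stabilizer is $A_3\cong M_D$.

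Since $H^1(k,\mathrm{SL}_2)=1$, Galois descent [S2, I.5.4] gives the bijection. It sends $f_0^\gamma$ to the cocycle $\alpha(\sigma)=\gamma\,\sigma(\gamma)^{-1}$. The map $m\mapsto\gamma^{-1}m[1:0]$ identifies $X_\alpha$ with the roots of $f_0^\gamma$. ∎

Now take $k=F$. Put $e=v(3)$, and fix integers $0\le t\le e$ and $n\equiv v(D)\pmod2$. For a lattice $I\subset F^2$ with basis $\xi,\eta$, put

$$f_I(x,y)=f(x\xi+y\eta)/\det(\xi,\eta).$$

Call $I$ *$(n,t)$-admissible for $f$* if

$$f_I\in O\times\pi^tO\times\pi^tO\times O\qquad\text{and}\qquad v(\operatorname{disc}f_I)=n.$$

For $f=(a,b,c,d)$, the coefficient of $x^2y$ in $f(x\xi+y\eta)$ is

$$\det(\xi,\eta)(b\xi_1-c\xi_2)+3\bigl(a\xi_1^2\eta_1+b\xi_1\xi_2\eta_1+c\xi_1\xi_2\eta_2+d\xi_2^2\eta_2\bigr).\tag{2}$$

Exchanging $\xi$ and $\eta$ gives the coefficient of $xy^2$. Since $\pi^t\mid3$, this shows that admissibility does not depend on the basis.

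Let $C_{n,t}(\alpha)$ be the number of $(n,t)$-admissible lattices for a form of type $\alpha$. By $(*)$, this is a well-defined even function of $\alpha$. Its finiteness is shown in §4.2. Put

$$M=M_D,\quad H=H^1(F,M),\quad H'=H^1(F,M'),\quad n'=n+3e-6t,\quad t'=e-t.$$

Write $C$ for $C_{n,t}$ on $H$, and $C'$ for $C_{n',t'}$ on $H'$. The passage from $(M,n,t)$ to $(M',n',t')$ is an involution.

**Theorem 4.** $\widehat C=q^tC'$. *Equivalently, by (1),* $\widehat{C'}=q^{e-t}C$.

## 4. Proof of the local identity

For an étale $F$-algebra $A$, write $O_A$ for its maximal order, $d_A$ for the valuation of its discriminant, and $N$ for its norm to $F$.

### 4.1 The count for an irreducible form

**Proposition 5.** *Let $\alpha\ne0$ have cubic field $L$. Put $l=(n-d_L)/2$ and*

$$\rho=\begin{cases}\lfloor l/3\rfloor&\text{if }L\text{ is ramified},\\ l-2\lceil l/3\rceil&\text{if }L\text{ is unramified}.\end{cases}$$

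*Then*

$$C(\alpha)=\sum_{0\le m\le\min(\rho,\ n/3-t)}q^m.\tag{3}$$

*Proof.* If $L$ is ramified, let $\theta$ be a uniformizer and put $\varepsilon=1$. Otherwise let $\theta$ lift a generator of the residue extension and put $\varepsilon=0$. In both cases $O_L=O[\theta]$, and

$$v\bigl(N(x_0+x_1\theta+x_2\theta^2)\bigr)=\min_i\bigl(3v(x_i)+i\varepsilon\bigr)\qquad(x_i\in F).\tag{4}$$

We use the form $f=N(x-\theta y)=(1,b,c,d)$, which has type $\alpha$. The discriminant condition on $I$ is then $v(\det I)=l$.

*Integrality.* By (4), the set $B=\{\xi\in F^2:v(f(\xi))\ge l\}$ is the lattice

$$B=\pi^{u_1}O\oplus\pi^{u_2}O,\qquad u_1=\lceil l/3\rceil,\quad u_2=\lceil(l-\varepsilon)/3\rceil.$$

If $f_I$ is integral, then $I\subset B$. Conversely, for any $\xi,\eta\in B$, the form $f(x\xi+y\eta)$ is a product of three conjugate linear forms whose coefficients have valuation at least $l/3$. Its own coefficients therefore lie in $\pi^lO$.

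So $f_I$ is integral exactly when $I\subset B$, and then $[B:I]=q^{l-u_1-u_2}=q^\rho$. Since $\rho\le l/3$, both sides of (3) vanish if $l<0$. Assume $l\ge0$.

*The middle coefficients.* For $\xi,\eta\in B$, each term in the last bracket of (2) is an $O$-multiple of a coefficient of $f(\pi^{u_1}x,\pi^{u_2}y)$, and so lies in $\pi^lO$. Modulo $3$, the middle coefficients of $f_I$ are therefore $b\xi_1-c\xi_2$ and $-(b\eta_1-c\eta_2)$. Thus $I$ is admissible exactly when $v(\det I)=l$ and

$$I\subset B_t:=\{(x,y)\in B:bx-cy\in\pi^tO\}.$$

The index of $B_t$ in $B$ is $q^{\max(0,\ t-v(b)-u_1,\ t-v(c)-u_2)}$. Hence the admissible lattices are all the sublattices of $B_t$ of index $q^{\rho_t}$, where

$$\rho_t=\min\Bigl(\rho,\ \Bigl\lfloor\frac{2l+d^*}3\Bigr\rfloor-t\Bigr),\qquad d^*=\min\bigl(3v(b)+\varepsilon,\ 3v(c)\bigr).$$

We may replace $d^*$ by $d_L$ here. Indeed, (4) gives

$$d_L=v\bigl(N(3\theta^2+2b\theta+c)\bigr)=\min\bigl(3e+2\varepsilon,\ 3v(2b)+\varepsilon,\ 3v(c)\bigr),$$

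and $2$ is a unit if $t>0$. So either $d_L=d^*$, or both are at least $3t$, in which case both give $\rho_t=\rho$.

Thus $\rho_t=\min(\rho,\lfloor n/3\rfloor-t)$. By Hermite normal form, a lattice of rank two has $\sum_{0\le m\le\rho_t}q^m$ sublattices of index $q^{\rho_t}$. ∎

### 4.2 The Fourier transform

Let $T=F[X]/(X^2-D)$, with conjugation $z\mapsto\bar z$. Write $O_T=O\oplus O\omega$, choosing $\bar\omega=-\omega$ if $p\ne2$. Identify $T$ with $F^2$ by the basis $1,\omega$, and put $\operatorname{Im}(x+y\omega)=y$. For $\delta,\lambda\in T^\times$, define

$$g_\delta(\xi)=\operatorname{Im}(\delta\xi^3),\qquad \phi(\lambda)=\lambda^3/N\lambda.$$

Multiplication by $\lambda$ has determinant $N\lambda$, so

$$(g_\delta)^\lambda=g_{\delta\phi(\lambda)}.\tag{5}$$

On $(T\otimes\bar F)^\times=\bar F^\times\times\bar F^\times$, the equation $\phi(\lambda)=\delta$ reads

$$\lambda_1^3=\delta_1^2\delta_2,\qquad\lambda_2=\lambda_1^2/\delta_1.\tag{6}$$

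So $\phi$ is surjective over $\bar F$, with kernel $\{(\zeta,\zeta^{-1}):\zeta^3=1\}\cong M'$. Hilbert's Theorem 90 gives an exact sequence

$$1\to M'(F)\to T^\times\xrightarrow{\ \phi\ }T^\times\xrightarrow{\ \delta\mapsto[\delta]\ }H'\to0.$$

The roots of $g_\delta$ are the lines spanned by $\lambda^{-1}$ for the three solutions $\lambda$ of (6). Hence $g_\delta$ has type $[\delta]$. Direct calculation gives $\operatorname{disc}g_1=-27(\omega-\bar\omega)^2$. Since $N\phi(\lambda)=N\lambda$, applying (5) over $\bar F$ gives

$$\operatorname{disc}g_\delta=-27(\omega-\bar\omega)^2(N\delta)^2.\tag{7}$$

Put $R_j=O+\pi^jO_T$ for $j\ge0$. Every lattice $I\subset T$ equals $\lambda R_j$ for a unique $j$ and a unique $\lambda\in T^\times/R_j^\times$. To see this, choose $\lambda\in I$ of least valuation in each field factor of $T$. This is possible because a group is not the union of two proper subgroups. Then $O\subset\lambda^{-1}I\subset O_T$, so $\lambda^{-1}I$ is some $R_j$. Uniqueness holds because $R_j$ is the multiplier ring of $I$.

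Give $T^\times$ the Haar measure with $\operatorname{vol}(O_T^\times)=1$, and put $w_j=[O_T^\times:R_j^\times]$. Then $w_0=1$. Counting units modulo $\pi^j$ shows that, for $j\ge1$,

$$w_j=q^j-q^{j-1},\qquad q^j+q^{j-1},\qquad q^j\tag{8}$$

according as $T$ is split, inert or ramified.

For $\alpha\in H$, put $\chi(\delta)=\langle\alpha,[\delta]\rangle$. This character of $T^\times$ is trivial on $F^\times=\phi(F^\times)$. Finally, put

$$k(m)=\frac{n-d_T}2-3m,\qquad a_\chi(k)=\int_{\{z\in O_T\,:\,v(Nz)=k\}}\chi.$$

Note that $a_\chi(k)=0$ for $k<0$.

**Proposition 6.** *For every $\alpha\in H$,*

$$\widehat{C'}(\alpha)=q^{e-t}\sum_{\substack{0\le m\le n/3-t\\ k(m)\ge1,\ \ \chi(R_{k(m)}^\times)=1}}q^m\ +\ q^e\sum_{j\ge0}w_j\,a_\chi\bigl(k(t+j)\bigr).\tag{9}$$

*Proof.* Let $A_j$ be the set of $\delta\in T^\times$ such that $R_j$ is $(n',t')$-admissible for $g_\delta$. By (5),

$$C'([\delta])=\sum_jw_j\operatorname{vol}\{\lambda:\delta\phi(\lambda)\in A_j\}.$$

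The map $\phi$ has kernel $M'(F)$. Its differential $z\mapsto2z-\bar z$ has determinant $3$, so it locally multiplies measure by $q^{-e}$. The volume above is therefore $|M'(F)|\,q^e\operatorname{vol}(A_j\cap\delta\phi(T^\times))$. Summing against $\chi$ over $H'$ gives

$$\widehat{C'}(\alpha)=q^e\sum_jw_j\int_{A_j}\chi.\tag{10}$$

For $\chi=1$ all terms are nonnegative, so the evaluation below also proves that $C'$ is finite. By symmetry, so is $C$.

*The set $A_j$.* In the basis $1,\pi^j\omega$, the form $(g_\delta)_{R_j}$ is

$$\bigl(\pi^{-j}\operatorname{Im}\delta,\ \ 3\operatorname{Im}(\delta\omega),\ \ 3\pi^j\operatorname{Im}(\delta\omega^2),\ \ \pi^{2j}\operatorname{Im}(\delta\omega^3)\bigr).$$

We claim that $\delta=x+y\omega$ lies in $A_j$ exactly when

$$v(y)\ge j,\qquad v(x)\ge-\min(t,\ d_T+2j),\qquad j+v(N\delta)=k(t).\tag{11}$$

The last condition is the discriminant condition, by (7). If $t=0$, the conditions on the first two coefficients say $y\in\pi^jO$ and $x\in O$, and these imply the other two. If $t>0$, then $p=3$ and $\omega^2\in O$ has valuation $d_T$. The form is then $(\pi^{-j}y,\ 3x,\ 3\pi^j\omega^2y,\ \pi^{2j}\omega^2x)$, which again gives (11).

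*The integral.* Split $A_j$ according to $i=v(x)$. The part with $i\ge j$ is $\pi^j\{z\in O_T:v(Nz)=k(t+j)\}$. These parts give the second sum in (9).

For $i<j$, the conditions $v(x)=i$ and $v(y)\ge j$ define the coset $\pi^iR_{j-i}^\times$, on which $v(N\delta)=2i$. Put $m=t+i$. The remaining conditions in (11) become

$$j-i=k(m),\qquad m\ge0,\qquad d_T+2j+i=n-3t-3m\ge0.$$

Conversely, each $m$ with $0\le m\le n/3-t$ and $k(m)\ge1$ determines $i=m-t$ and $j=i+k(m)$, and we must check that $j\ge0$. If $t=0$, then $j\ge1$. If $t>0$, then $d_T\le1$, and the last inequality says $3j\ge k(m)-d_T$. So $j\ge0$, with equality possible only when $T$ is ramified.

In every case (8) gives $w_j/w_{k(m)}=q^{j-k(m)}=q^{m-t}$. The coset therefore contributes $q^{e-t+m}$ to (10) if $\chi$ is trivial on $R_{k(m)}^\times$, and $0$ otherwise. This gives the first sum in (9). ∎

### 4.3 Comparison at the nonzero classes

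**Lemma 7.** *Let $\alpha\ne0$ have cubic field $L$.*

*(a) If $L$ is ramified, then $\chi$ is nontrivial on $O_T^\times$ and $d_L>d_T$. For $k\ge1$, $\chi$ is trivial on $R_k^\times$ exactly when $d_L\le d_T+2k$.*

*(b) If $L$ is unramified, then $T=F\times F$ and $\chi(\delta)=\zeta^{v(\delta_1)-v(\delta_2)}$ for a primitive cube root of unity $\zeta$.*

*Proof.* Restrict to the field $E=F(\sqrt D)$, of degree at most $2$. There $\alpha$ becomes a cubic character $\psi$ cutting out $LE/E$. By (6), $[\delta]$ becomes the Kummer class of $\delta_2/\delta_1$. So (C) gives $\chi(\delta)=\psi(\delta_1/\delta_2)^{\pm1}$. An unramified $L$ is cyclic, which forces $E=F$. This proves (b).

If $E=F$, then $\chi=(\psi,\psi^{-1})^{\pm1}$, and the permutation representation on $X_\alpha$ is $1\oplus\psi\oplus\psi^{-1}$. Otherwise $LE/F$ has group $S_3$, so conjugation inverts $\psi$. Then $\chi=\psi^{\pm1}$, and the representation is $1\oplus\mathrm{Ind}_E^F\psi$. In both cases the conductor $\mathfrak f\subset O_T$ of $\chi$ is stable under conjugation, and (C) gives

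$$d_L=d_T+v(N\mathfrak f).$$

If $L$ is ramified, so is $LE/E$, and $\mathfrak f\ne O_T$. Finally, $\chi$ is trivial on $R_k^\times=O^\times(1+\pi^kO_T)$ exactly when $\mathfrak f\mid\pi^k$, that is, when $v(N\mathfrak f)\le2k$. ∎

We now compare (9) with (3) to obtain

$$\widehat{C'}(\alpha)=q^{e-t}C(\alpha)\qquad\text{for }\alpha\ne0.\tag{12}$$

*If $L$ is ramified*, then $a_\chi=0$. The conditions on $k(m)$ in (9) say $d_L\le n-6m$, that is, $m\le l/3$. So (9) is $q^{e-t}$ times (3).

*If $L$ is unramified*, then $n=2l$ and $k(m)=l-3m$. The first sum in (9) runs over $0\le m\le n/3-t$ with $m<l/3$. For $k\ge0$,

$$a_\chi(k)=\sum_{i=0}^k\zeta^{2i-k}=1,\ -1,\ 0\qquad\text{for }k\equiv0,\ 1,\ 2\pmod3.$$

Write $l=3u+r$ with $0\le r\le2$. Since $w_0+\dots+w_J=q^J$, the second term of (9) is $q^{e-t}a_\chi(r)q^u$ if $u\ge t$, and $0$ otherwise.

For $r=0,1$, the condition $u\ge t$ is equivalent to $0\le u\le n/3-t$. So the second term changes the bound $m<l/3$ to $m\le u$ when $r=0$, and to $m\le u-1$ when $r=1$. When $r=2$, the bound remains $m\le u$. In each case the bound is $m\le l-2\lceil l/3\rceil$, as in (3). This proves (12).

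### 4.4 The zero class

Put $\Delta=\widehat{C'}-q^{e-t}C$. By (12), $\Delta$ is supported at $0$, so $\widehat\Delta$ is constant. By (1),

$$\widehat\Delta=-q^{e-t}\bigl(\widehat C-q^tC'\bigr).$$

This vanishes away from $0$, by (12) with the two sides exchanged. If $H'\ne0$, the constant is therefore zero, and Theorem 4 follows.

If $H'=0$, then (A) gives $H=0$, $e=0$ and $M(F)=M'(F)=0$. Thus $t=0$, $n'=n$, and both $F(\sqrt D)$ and $F(\sqrt{-3D})$ are quadratic fields. Their discriminants have the same valuation, because $F(\sqrt{-3})/F$ is unramified. When $T$ is a field, $e=0$ and $\chi=1$, the right side of (9) depends only on $q$, $n$ and $d_T$. Hence $\widehat C(0)=\widehat{C'}(0)=C'(0)$. This completes the proof of Theorem 4. ∎

We record one special case:

$$\text{if }e=n=d_T=0,\text{ then }C\text{ is the indicator of the unramified subgroup.}\tag{13}$$

For $\alpha\ne0$ this is (3), and $C(0)=\widehat{C'}(0)=1$ by (9).

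## 5. Proof of Theorem 1

Let $M=M_D$ over $K$. At each finite place put $n_v=v(D\mathfrak a^2)$, $t_v=v(\mathfrak t)$ and $C_v=C_{n_v,t_v}$.

Consider pairs $(f,I)$, where $f$ is a form over $K$ of discriminant $D$ and $I\subset K^2$ is an $\mathcal O_K$-lattice that is $(n_v,t_v)$-admissible for $f$ at every finite $v$. We count the $\mathrm{SL}_2(K)$-orbits of pairs, weighted by $1/|\mathrm{Stab}|$, in two ways.

*Fix the lattice.* The discriminant conditions say that $\bigwedge^2I=\mathfrak a$. By Steinitz's theorem, such an $I$ is the image of $I_0=\mathcal O_K\oplus\mathfrak a$ under a matrix. Its determinant is a unit, which can be made $1$ by a diagonal automorphism of $I_0$. The lattice $I_0$ is everywhere admissible for $f$ exactly when $f\in\mathcal V_{\mathfrak a,\mathfrak t}$. So the count is $h_{\mathfrak a,\mathfrak t}(D)$.

*Fix the form.* Let $f$ correspond to $\alpha$ under Lemma 3. At almost every place the standard lattice is admissible for $f$, and by (13) it is the only admissible one. A global lattice is the same as a family of local lattices that are almost all standard. So there are $\prod_{v\nmid\infty}C_v(\alpha_v)$ choices of $I$, and orbit–stabilizer gives

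$$h_{\mathfrak a,\mathfrak t}(D)=\frac1{|M(K)|}\sum_{\alpha\in H^1(K,M)}\ \prod_{v\nmid\infty}C_v(\alpha_v).\tag{14}$$

The data $(-27D,\ \mathfrak a\mathfrak t^{-3},\ 3\mathfrak t^{-1})$ have module $M'$ and local parameters $(n_v',t_v')$. Their class number is therefore given by (14) with $M'$ and $C'_v$.

Apply Lemma 2, as (13) permits, with $\varphi_v=C_v$ at finite places and $\varphi_v=1$ at infinite places. At a finite place, $\widehat\varphi_v=q_v^{t_v}C'_v$ by Theorem 4. At an infinite place the groups $H^1$ vanish, so $\widehat\varphi_v=1/|M(K_v)|$. This is $1/3$ if $D\in K_v^{\times2}$ and $1$ otherwise. Therefore

$$h_{\mathfrak a,\mathfrak t}(D)=3^{-\#\{v\mid\infty\,:\,D\in K_v^{\times2}\}}\;N_{K/\mathbb Q}(\mathfrak t)\;h_{\mathfrak a\mathfrak t^{-3},\,3\mathfrak t^{-1}}(-27D).\qquad∎$$

## Appendix. The quadratic theorem by the same method

For an integer $S\ne0$, let $Q(S)$ count the integer polynomials $ax^2+bx+c$ with $a(b^2-4ac)=S$, up to integer translation of $x$. A subscript $2$ requires $b$ to be even, and a superscript $+$ requires real roots.

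**Theorem 8** ([O, Theorem 1.2]). $Q_2^+(4S)=Q(S)$ *and* $Q_2(4S)=2Q^+(S)$.

*Proof.* Take $M=M'=\mathbb Z/2$, so that $H=F^\times/F^{\times2}$ with the Hilbert pairing. Now let $e=v(2)$ and $0\le t\le e$. For $i\ge0$ put

$$r_{i,t}(D)=\#\{b\in\pi^tO/2\pi^iO:b^2\equiv D\bmod4\pi^i\}.$$

Define $C_{n,t}(\alpha)=\sum_ir_{i,t}(D_i)$, summed over those $i\ge0$ for which the class $\alpha$ contains an element $D_i$ of valuation $n-i$. With $n'=n+2e-4t$ and $t'=e-t$, we claim that

$$\widehat{C_{n',t'}}=q^{t'}C_{n,t}.\tag{15}$$

Since $H$ is nontrivial, the first paragraph of §4.4 reduces this to nonsquare $\alpha$. Let $T=F(\sqrt\alpha)$. The character $\chi=\langle\alpha,\cdot\rangle$ has conductor exponent $d_T$.

*The count.* Choose $O_T=O[\theta]$ and $\varepsilon$ as in Proposition 5. Take $\sqrt{D_i}=\pi^j(\theta-\bar\theta)$, where $2j=n-i-d_T$, and write $(b+\sqrt{D_i})/2=x+\pi^j\theta$. Taking norms, the congruence becomes $\min(2v(x),2j+\varepsilon)\ge i$, with $x$ counted modulo $\pi^i$. For a solution, $v(b)\ge t$ is equivalent to $n-i\ge2t$.

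Write $i=2m+\kappa$, where $\kappa\in\{0,1\}$ and $\kappa\equiv n-d_T\pmod 2$. Then $C_{n,t}(\alpha)=\sum q^m$, over $m\ge0$ with

$$2m+\kappa\le n-2t,\qquad4m+2\kappa\le n-d_T+\varepsilon.$$

We may drop $\kappa$ from the first inequality. For even $d_T$ this follows from parity. For odd $d_T$ we have $d_T=2e+1$, and the second inequality implies the first. The range is therefore $0\le m\le n/2-t$ and $n-4m\ge d_T$, with $n-4m=1$ excluded when $T$ is unramified.

*The transform.* There are $2q^e$ square classes of each valuation parity. So the left side of (15) at $\alpha$ is $q^e$ times the sum over $i$ of the average of $\chi(D)r_{i,t'}(D)$ on $\{v(D)=n'-i\}$.

If $n'-i<2e+i$, a solution has $2v(b)=n'-i$. Write $v(b)=t'+m$, so that $i=n-2t-2m$, $0\le m\le n/2-t$ and $n-4m\ge1$. There are $(1-q^{-1})q^{n-t-3m}$ such $b$, and for each the congruence says $D\in b^2(1+\pi^{n-4m}O)$. The contribution is $q^{t'+m}$ if $n-4m\ge d_T$, and $0$ otherwise.

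The remaining $i$ satisfy $0\le i\le n/2-2t$, and for them $r_{i,t'}=q^{\lfloor i/2\rfloor}$. They contribute nothing if $\chi$ is ramified. Otherwise they contribute $\sum_i(-1)^{n-i}q^{e+\lfloor i/2\rfloor}$. These terms cancel in pairs, leaving $(-1)^nq^{t'+u}$ if $n\in\{4u,4u+1\}$ with $u\ge t$, and $0$ otherwise. This inserts the term with $n-4m=0$ or deletes the term with $n-4m=1$, proving (15).

*The global step.* The translation classes counted by $Q(S)$ correspond to pairs $(a,\ b\bmod2a)$ with $b^2\equiv S/a\pmod{4a}$. A nonzero rational number is determined by its square class and its valuations. So the Chinese remainder theorem gives

$$Q(S)=\sum_{\alpha\in\mathbb Q^\times/\mathbb Q^{\times2}}\prod_pC_{v_p(S),0}(\alpha),\qquad Q_2(4S)=\sum_{\alpha\in\mathbb Q^\times/\mathbb Q^{\times2}}\prod_pC_{v_p(4S),v_p(2)}(\alpha).$$

The superscript $+$ restricts these sums to $\alpha>0$. For $p\nmid2S$, the factors are the indicators of the unit classes. By (15), each factor in the second product is the transform of the corresponding factor in the first. At infinity, $\widehat{1}=\mathbf 1_{>0}$ and $\widehat{\mathbf 1_{>0}}=\tfrac12$. Lemma 2 now gives both identities. ∎
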